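\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conventions}{Notation and Conventions}
\numberwithin{equation}{section}

\title{Higher commutativity of infinitesimal thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~W\"uthrich has realized the quotients $R/I^s$ of an even commutative ring spectrum by the powers of a regular ideal as a sequence of associative algebras. We show that, locally at a prime $p$, the quotient $R/I^s$ can be made an $\E_n$-algebra whenever $n+1\le 2s(p-1)/p$, compatibly in $s$. The bound is within one of the best possible for all $p$ and $s$. It is exactly the best possible if the residue of $s$ modulo $p$ lies between $2$ and $p/2$. The method also improves Burklund's bound for Moore spectra at every odd prime.
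\end{abstract}

\maketitle

\section{Introduction}

The completed Johnson--Wilson spectrum $\wh{E(h)}$ is an $\E_\infty$-ring \cite{br}, whereas its residue field, the Morava $K$-theory $K(h)$, is only an $\E_1$-ring. Between the two lie Baker's spectra $E(h)/I_h^s$ \cite{baker}, the infinitesimal thickenings of $K(h)$. W\"uthrich \cite[Thm.~1.1]{w} proved that they form a sequence of $\E_1$-algebras, and that the same holds for the powers of any regular ideal in an even $\E_\infty$-ring.

In this paper we ask how commutative the thickenings are. For a prime $p$, put
\[
n_p(s)=\Bigl\lfloor \frac{2(p-1)}{p}\,s\Bigr\rfloor-1 .
\]
Thus $n_2(s)=s-1$, and $n_p(s)=2s-2$ for $p\ge 2s$. An ideal is called \emph{regular} if it is generated by a finite regular sequence of homogeneous elements. An $R$-algebra $B$ \emph{realizes} $R_*/J$ if its unit induces an isomorphism $R_*/J\cong B_*$.

\begin{thm}\label{main}
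Let $R$ be an even $\E_\infty$-ring and $I\subseteq R_*$ a regular ideal. Let $p=2$, or let $p$ be an odd prime such that $R_*/I$ is $p$-local. There is a sequence
\[
R\lra\cdots\lra R/I^{s+1}\lra R/I^s\lra\cdots\lra R/I^2
\]
in which $R/I^s$ is an $\E_{n_p(s)}$-$R$-algebra realizing $R_*/I^s$ and $R/I^{s+1}\to R/I^s$ is a map of $\E_{n_p(s)}$-$R$-algebras. Moreover, $R/I^2$ admits a map of $\E_1$-$R$-algebras to every $\E_1$-$R$-algebra $F$ with $IF_*=0$.
\end{thm}

For $p=2$ there is no locality hypothesis. The theorem contains W\"uthrich's. Indeed, his regular pairs have the form $(T,T\otimes_RL)$, where $L$ realizes $R_*/I$ and the sequence generating $I$ is regular on $T_*$. Take $F=L$ and apply $T\otimes_R-$. By the K\"unneth spectral sequence, the terms then have coefficients $T_*/I^sT_*$. If $T$ is an $\E_m$-$R$-algebra and $s\ge2$, the $s$-th term is an $\E_{\min(m,n_p(s))}$-$R$-algebra.

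Our second result shows that little or nothing can be gained over $n_p(s)$. Write
\begin{equation}\label{qrk}
s=pq+r\quad\text{with }1\le r\le p,\qquad k=s-q.
\end{equation}
Then $n_p(s)=2k-2$ if $r\le p/2$, and $n_p(s)=2k-3$ otherwise.

\begin{thm}\label{sharp}
Let $p$ be a prime and $s\ge2$.
\begin{enumerate}
\item There are an even $\E_\infty$-$\F_p$-algebra $R$ and a regular ideal $I$ such that no $\E_{n_p(s)+2}$-$R$-algebra realizes $R_*/I^s$. If $2\le r\le p/2$, no $\E_{n_p(s)+1}$-$R$-algebra does.
\item Let $R=\wh{E(h)}$ and $I=I_h$, where $h\ge3$ and $k<(p^h-1)/(p-1)$. Then no $\E_{2k}$-$R$-algebra realizes $R_*/I^s$. If $r\ge2$ is prime to $p-1$, no $\E_{2k-1}$-$R$-algebra does.
\end{enumerate}
\end{thm}

For example, if $p=11$ and $h\ge3$, then $\wh{E(h)}/I_h^3$ is an $\E_4$-algebra but not an $\E_5$-algebra over $\wh{E(h)}$.

The closest earlier result is due to Burklund \cite[Thm.~1.4]{bur}. It makes $R/x^s$ an $\E_{s-1}$-algebra as soon as $R/x$ has a unital multiplication. For a principal ideal, the bound $n_2(s)$ is therefore his. For ideals with several generators, \cite[Thm.~1.5]{bur} applies to the cofibre of $I^{\otimes s}\to R$, which does not realize $R_*/I^s$. In another direction, Hahn and Wilson \cite{hw} construct $\E_1$-quotients of even rings without regularity assumptions.

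Burklund suspected that his bound is sharp for the Moore spectra $\Sph/p^s$ at odd primes \cite[\S1]{bur}. A variant of our construction shows that it is not.

\begin{thm}\label{moore}
Let $p$ be odd, let $R$ be any $p$-local $\E_\infty$-ring and let $x\in R_*$ have even degree. Then $R/x^s$ admits an $\E_n$-$R$-algebra structure whenever
\[
n+1\le 2s\Bigl(1-\frac1p-\frac1{p^2}\Bigr).
\]
In particular, $\Sph/p^s$ is an $\E_{2s-2}$-ring for $p>2s$.
\end{thm}

By a theorem of Hahn \cite{hahn}, an $\E_{2s}$-ring with $p^s=0$ is $K(1)$-acyclic, so $\Sph/p^s$ is never an $\E_{2s}$-ring.

For the existence statements we use Burklund's obstruction theory, and also his idea of running it in a category where a vanishing line is available. Our category is that of modules over a graded $\E_\infty$-ring $C$ with two cells, the first of which is a class $x$. The crucial calculation is that $C/x$ has a vanishing line of slope $2(p-1)/p$. It uses the cellular approach to homological stability of Galatius, Kupers and Randal-Williams \cite{gkrw}. Graded universal examples have been applied to $\mathbb A_n$-structures on quotients by Willumsgaard \cite{wil}.

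For even $n$, we exclude $\E_n$-structures by power operations, as in \cite{hahn} and \cite[\S1]{bur}. For odd $n$ this does not suffice. We show that a power operation determines an extension in $\E_n$-Hochschild cohomology, and that this extension is incompatible with the relations between the generators of $I^s$. For $n=1$, extensions of this kind appear in the work of Angeltveit \cite{ang}; see also \cite{str}.

One case remains open. If $r=1$ or $r>p/2$, which is always so for $p\le3$, we do not decide whether $n_p(s)$ can be replaced by $n_p(s)+1$ in Theorem~\ref{main}.

The paper is organized as follows. Section~\ref{cells} collects the facts about cell attachments that we need. In Section~\ref{universal}, we construct $C$ and establish the vanishing line. Theorems~\ref{main} and~\ref{moore} are proved in Section~\ref{construct}. In Section~\ref{obstr}, we derive the two obstructions, and in Section~\ref{examples} we use them to prove Theorem~\ref{sharp}.

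\begin{conventions}
We work with $\infty$-categories \cite{ha} and write $\otimes$ for the smash product. An $\E_n$-$R$-algebra is an $\E_n$-algebra in $R$-modules, with $n\ge1$. A spectrum is even if its odd homotopy groups vanish. It is $c$-connective, for a real number $c$, if $\pi_j=0$ for $j<c$. The grading of a graded spectrum $M=\{M_w\}$ is called the weight, and to forget it means to pass to $\bigoplus M_w$. We write $D_j$ for the $j$-th extended power and $\Lambda\{x\}$ for the free $\E_\infty$-$\Lambda$-algebra on a class $x$ of weight one. The symbol $M/x$ denotes the cofibre of multiplication by $x$.
\end{conventions}

\section{Cell attachments}\label{cells}

Let $1\le n\le\infty$, let $A$ be an $\E_n$-algebra and let $\Sigma^{-1}X\to A$ be a map. Attaching the \emph{cell} $X$ means forming the pushout of $A$ and the unit over the free $\E_n$-algebra on $\Sigma^{-1}X$. The result has an increasing filtration whose associated graded is the coproduct of $A$ and the free $\E_n$-algebra on $X$ \cite[\S6]{gkrw}. The same holds for finitely many successive attachments of spheres: one places each new cell in higher filtration than its attaching map.

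Let $Q_n$ denote the derived indecomposables of augmented $\E_n$-algebras. For finite $n$, the object $\Sigma^nQ_n(A)$ is the reduced $n$-fold bar construction, and $Q_\infty$ is the colimit of the $Q_n$; see \cite{bm} and \cite[\S13]{gkrw}. On augmented $\E_\infty$-algebras, the bar construction is the suspension.

Now let $U$ be an $\N$-graded $\E_\infty$-ring with $U_0=\Lambda$. Let $A\to A'$ be a map of $\N$-graded $\E_n$-$U$-algebras, both equal to $\Lambda$ in weight zero. It has a \emph{canonical cell structure}
\[
A=A^0\lra A^1\lra A^2\lra\cdots\lra A'.
\]
Here $X_w$ is the cofibre of $A^{w-1}_w\to A'_w$, and $A^w$ is obtained from $A^{w-1}$ by attaching $U\otimes_\Lambda X_w$, with $X_w$ in weight $w$. By the filtration above, $A^w\to A'$ is an equivalence in weights $\le w$. As $Q_n$ preserves colimits, we have
\begin{equation}\label{indec}
X_w\simeq\operatorname{cofib}\bigl(Q_n(\Lambda\otimes_UA)\to Q_n(\Lambda\otimes_UA')\bigr)_w .
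\end{equation}

We use Burklund's obstruction theory in the following form.

\begin{prop}[{\cite[Prop.~2.4, Lemma~2.6]{bur}}]\label{burk}
Let $C$ be a graded $\E_\infty$-ring, $X$ a finite graded $C$-module and $X\to C$ a map with cofibre $M$. Let $n<\infty$. There are $C$-modules $W_i$, $i\ge1$, and inductively defined obstructions $\theta_i\in[\Sigma^{-1}W_i,M]$, $i\ge2$, with the following properties.
\begin{enumerate}
\item $W_i$ is a finite extension of modules $\Sigma^{(n+1)(i-1)-c}X^{\otimes i}$ with $c\ge0$.
\item If all $\theta_i$ vanish, then $M$ has an $\E_n$-$C$-algebra structure with unit $C\to M$, obtained from $C$ by successively attaching the cells $\Sigma W_1,\Sigma W_2,\dots$.
\end{enumerate}
\end{prop}

\section{A universal example}\label{universal}

Put $\sigma_p=2(p-1)/p$. Let $S=\Sph$ if $p=2$, and $S=\Sph_{(p)}$ if $p$ is odd.

\begin{prop}\label{line}
For every even integer $d$, there is an $\N$-graded $\E_\infty$-$S$-algebra $C(d)$ with a class $x\in\pi_dC(d)_1$ such that the following hold.
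\begin{enumerate}
\item If $R$ is an even $\E_\infty$-$S$-algebra, every element of $R_d$ is the image of $x$ under a map of ungraded $\E_\infty$-rings $C(d)\to R$.
\item The spectrum $(C(d)/x)_w$ is $(d+\sigma_p)w$-connective for all $w$.
\end{enumerate}
\end{prop}

\begin{proof}
The homology of $S\{x\}_p$ is $H_*(B\Sigma_p;\pi_0S)$, shifted by $pd$. The first group above the class $x^p$ is a copy of $\Z/p$ in degree $pd+2p-3$. The cofibre of $S\to H\pi_0S$ is $(2p-2)$-connective, so a generator of this group is the Hurewicz image of a homotopy class $b$. We define $C(d)$ by attaching an $\E_\infty$-cell to $S\{x\}$ along $b$. As $b$ has odd degree, (1) is clear.

Each $(C(d)/x)_w$ is bounded below and of finite type over $S$. It therefore suffices to prove (2) after tensoring with $\F_\ell$, where $\ell$ is any prime if $p=2$ and $\ell=p$ otherwise. Shifting weight $w$ by $-dw$ is a symmetric monoidal automorphism of graded $\F_\ell$-chain complexes, so we may place $x$ in degree zero. Write $A=\F_\ell\otimes C(d)$. Since $b$ has odd degree, there is a graded $\E_\infty$-map $A\to\F_\ell[x]$ to the ordinary polynomial ring. We claim that the cells of its canonical cell structure satisfy:
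\begin{equation}\label{claim}
X_w\text{ is }(\sigma_pw+1)\text{-connective.}
\end{equation}

For $w<p$, the map is an equivalence in weight $w$, and $X_w=0$. By the choice of $b$, the only homotopy of $A_p$ below degree $2p-2$ is spanned by $x^p$. So $X_p$ is $(2p-1)$-connective, as required.

Let $w>p$. As $A$ has cells only in weights $1$ and $p$, formula \eqref{indec} gives $X_w\simeq Q_\infty(\F_\ell[x])_w$. The $n$-fold bar construction on $\F_\ell[x]$ is given in weight $w$ by the reduced chains on the orbit space $(S^n)^{\wedge w}/\Sigma_w$. Hence
\[
X_w\simeq\F_\ell\otimes SP^w(\Sph)/SP^{w-1}(\Sph),
\]
a layer of the symmetric power filtration. By Nakaoka's calculation \cite{nak}, this vanishes unless $w=\ell^j$. In that case its cohomology has as a basis the admissible Steenrod monomials of length $j$ which do not end in a Bockstein. The lowest of these has degree $2w-2$. So if $X_w\ne0$, we have $w\ge 3p/2$ and therefore $2w-2\ge\sigma_pw+1$. This proves \eqref{claim}.

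By the cell attachment filtrations, the cofibre of $A/x\to\F_\ell[x]/x=\F_\ell$ is built by extensions from modules $A/x\otimes V$, where $V$ is a non-empty tensor product of positive extended powers of the $X_i$. Such a $V$ lies in some weight $v>0$ and is $(\sigma_pv+1)$-connective, by \eqref{claim}. For $w>0$, it follows that $\Sigma(A/x)_w$ is built from the modules $(A/x)_{w-v}\otimes V$. By induction on $w$, these are $(\sigma_pw+1)$-connective. This proves (2).
\end{proof}

\section{Constructing the infinitesimal thickenings}\label{construct}

Fix even integers $d_1,\dots,d_N$ and a real number $\sigma$. For a class of degree $j$ and weight $w\in\Z^N$, we define the \emph{$\sigma$-degree} to be
\[
j-\textstyle\sum_i(d_i+\sigma)w_i .
\]
We write $M\ge c$, or $M>c$, if all non-zero homotopy classes of the graded spectrum $M$ have $\sigma$-degree $\ge c$, or $>c$.

Let $C$ be a $\Z^N$-graded $\E_\infty$-ring. For a $C$-module $X$, we write $\dim X\le c$ if $X$ is a finite extension of free modules on single generators of $\sigma$-degree $\le c$. These bounds add under $\otimes_C$. If $\dim X\le c$ and $M>c$, then $[X,M]=0$.

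\begin{lem}\label{criterion}
Let $X\to C$ be a map of $C$-modules with cofibre $M$. Suppose that $\dim X\le -a$ and $M>-a$, where $a\ge n+1$. Then $M$ has an $\E_n$-$C$-algebra structure which admits an $\E_n$-$C$-algebra map to every $\E_n$-$C$-algebra $B>-a$.
\end{lem}

\begin{proof}
In Proposition~\ref{burk}, we have $\dim W_i\le(n+1)(i-1)-ai\le-a$ for all $i\ge1$. So the obstructions lie in trivial groups. As $[W_i,B]=0$, the unit $C\to B$ extends over each cell in turn.
\end{proof}

Now let $R$, $I$ and $p$ be as in Theorem~\ref{main}. If $p$ is odd, we replace $R$ by $R_{(p)}$. This changes neither $R_*/I^s$ nor the class of algebras $F$. Let $I$ be generated by the regular sequence $x_1,\dots,x_N$, with $|x_i|=d_i$, and put
\[
C=C(d_1)\otimes\cdots\otimes C(d_N),\qquad \bar C=C(d_1)/x_1\otimes\cdots\otimes C(d_N)/x_N .
\]
These are $\Z^N$-graded, and $x_i$ has $\sigma$-degree $-\sigma$. By Proposition~\ref{line}, we have $\bar C\ge0$ for every $\sigma\le\sigma_p$, and there is an $\E_\infty$-map $C\to R$ sending $x_i$ to $x_i$. Let $\Phi$ be the functor which forgets the grading of a $C$-module and extends scalars to $R$. It is symmetric monoidal and preserves colimits.

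For a monomial $x^\mu$, let $x^\mu C$ be the free module on a generator with the degree and weight of $x^\mu$. Consider the filtered modules
\[
\cdots\lra x_i^2C\lra x_iC\lra C,
\]
taken to be constant in filtrations $\le0$, and let $J_\bullet$ be their tensor product over $C$. Then $J_0=C$. As the associated graded is a monoidal functor,
\begin{equation}\label{grJ}
J_j/J_{j+1}\simeq\bigoplus_{|\mu|=j}x^\mu\bar C .
\end{equation}
Let $M_s$ be the cofibre of $J_s\to C$.

\begin{lem}\label{tower}
If $1\le\sigma\le\sigma_p$, then $\dim J_s\le-\sigma s$ and $M_s\ge-\sigma(s-1)$. The map $R\to\Phi M_s$ induces an isomorphism $R_*/I^s\cong\pi_*\Phi M_s$.
\end{lem}

\begin{proof}
The bound for $M_s$ follows from \eqref{grJ}. For $J_s$, we use induction on $N$, the case $N=1$ being clear. Write $J_\bullet=J'_\bullet\otimes_C K_\bullet$, where $K_\bullet$ is the factor belonging to $x_N$. Put $K'_j=K_{\max(j,s)}$. Then $K'$ is a shift of $x_N^sK$, so $(J'\otimes_C K')_s\simeq x_N^sC$. The cofibre of $K'\to K$ is an extension of $s$ filtered modules, indexed by $0\le j<s$. The $j$-th equals $x_N^j(C/x_N)$ in filtrations $\le j$ and vanishes above. Hence $J_s$ is an extension of the modules
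\[
x_N^sC\qquad\text{and}\qquad x_N^jJ'_{s-j}\otimes_CC/x_N\quad(0\le j<s).
\]
The two cells of $C/x_N$ have $\sigma$-degrees $0$ and $1-\sigma\le0$, which gives the bound.

By \eqref{grJ} and regularity, $\pi_*\Phi(J_j/J_{j+1})$ is the free $R_*/I$-module on the monomials of degree $j$. These groups are even, so for $j<s$ they are the subquotients of a filtration of $\pi_*\Phi M_s$. The unit $R_*\to\pi_*\Phi M_s$ sends $I^j$ into filtration $j$. It induces isomorphisms on the subquotients with $j<s$, because $I^j/I^{j+1}$ is free on the same monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\sigma=\sigma_p$ and $s\ge2$. Lemmas~\ref{criterion} and~\ref{tower}, with $a=\sigma_ps$, make $M_s$ an $\E_{n_p(s)}$-$C$-algebra. We define $R/I^s=\Phi M_s$.

Next, apply Lemma~\ref{criterion} to $J_{s+1}\to C$, with $a=\sigma_p(s+1)$ and $n=n_p(s)$. This gives a second algebra structure $M'_{s+1}$ on the module $M_{s+1}$, together with maps of $\E_n$-$C$-algebras
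\[
M_{s+1}\longleftarrow M'_{s+1}\lra M_s .
\]
Both $\Phi M'_{s+1}$ and $\Phi M_{s+1}$ realize $R_*/I^{s+1}$, so $\Phi$ takes the first map to an equivalence. We obtain the required map $R/I^{s+1}\to R/I^s$.

For the last statement, take $\sigma=1$. Let $A$ be the $\E_1$-$C$-algebra obtained from $C$ by attaching cells along $x_1,\dots,x_N$. These cells have $1$-degree zero. Hence $A$ is filtered by free $C$-modules on generators of $1$-degree zero, and so $A\otimes_C\bar C\ge0$. Since $x_i$ vanishes in the algebra $A$, multiplication by $x_i$ is null on the $C$-module $A$. Thus $A$ is a retract of $A\otimes_C\bar C$, and $A\ge0$.

Now apply Lemma~\ref{criterion} to $J_2\to C$, with $a=2$ and $n=1$. It gives $\E_1$-maps $M_2\leftarrow M_2'\to A$ and, as before, an $\E_1$-map $R/I^2\to\Phi A$. Finally, $\Phi A$ is obtained from $R$ by attaching $\E_1$-cells along the $x_i$. It therefore maps to every $F$ with $IF_*=0$.
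\end{proof}

If $R$ is not even, we cannot kill the class $b$. We use the free algebra instead, at the cost of a smaller slope.

\begin{proof}[Proof of Theorem~\ref{moore}]
Let $C=\Sph_{(p)}\{x\}$ and $\sigma=2(1-1/p-1/p^2)$, so that $\sigma>1$. To compute mod $p$ homology, we may again place $x$ in degree zero. By \cite[I.4]{clm}, $H_*(C;\F_p)$ is free graded commutative on $x$ and further generators. Each of these has the form $\beta^\epsilon Q^iz$, where $z$ is a generator and $2i>|z|$.

The generator $\beta Q^1x$ is exterior and has $\sigma$-degree $-1+2/p$. The other generators of weight $p$ have positive $\sigma$-degree. In general $|\beta^\epsilon Q^iz|\ge p|z|+p-2$. So if $z$ has $\sigma$-degree at least $-1+2/p$, then $\beta^\epsilon Q^iz$ has $\sigma$-degree at least zero. It follows that $C/x\ge-1+2/p$, and hence that
\[
C/x^s>-\sigma(s-1)-1>-\sigma s .
\]
Apply Lemma~\ref{criterion} to $x^sC\to C$, with $a=\sigma s$, and extend scalars along $C\to R$.
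\end{proof}

\section{Hochschild cohomology and power operations}\label{obstr}

In this section, all spectra are $p$-local and $k\ge1$. Let $Y_k$ be the space of unordered configurations of $p$ points in $\mathbb R^{2k+1}$. The map $Y_k\to B\Sigma_p$ is an isomorphism in mod $p$ homology up to degree $2k(p-1)$, and $Y_k$ has no homology above that degree \cite[III]{clm}. For $d$ even, let $D(d)$ be the weight $p$ part of the free $\E_{2k+1}$-algebra on $S^d$. It is a Thom spectrum over $Y_k$, with a single top cell in dimension $pd+2k(p-1)$. A class $y\in R_d$ in an $\E_\infty$-ring determines a map
\[
P(y)\colon D(d)\lra D_p(S^d)\lra R.
\]

The first obstruction is essentially known; compare \cite{hahn}.

\begin{lem}\label{even}
Let $R$ be an $\E_\infty$-ring and $B$ an $\E_{2k}$-$R$-algebra in which $y$ vanishes. Then the composite of $P(y)$ with $R\to B$ is null.
\end{lem}

\begin{proof}
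Let $G$ be the free $\E_{2k+1}$-algebra on $y$. By Hill and Lawson \cite{hl}, attaching an $\E_{2k}$-cell to $R$ along $y$ yields $R\otimes_G\Sph$. This algebra maps to $B$. So $G\to R\to B$ factors through the augmentation of $G$.
\end{proof}

An $\E_{2k-1}$-structure does not force $P(y)$ to vanish, but it does impose the following constraint.

\begin{prop}\label{odd}
Let $R$ be an even $\E_\infty$-ring and $B$ an even $\E_{2k-1}$-$R$-algebra. Let $x,w,y,y'\in R_*$ be homogeneous elements such that $wy=xy'$ and such that $y$ and $y'$ vanish in $B$. Put $d=|y|$ and $\delta=d+2k$, and assume that
\begin{equation}\label{gaps}
B_{|y|+j\delta}=B_{|y'|+j\delta}=0\qquad\text{for }1\le j\le p-2.
\end{equation}
Then $wP(y)$ is divisible by $x$ in $B^*(D(d))$.
\end{prop}

\begin{proof}
Put $n=2k-1$ and $m=d+(p-1)\delta$. Then $m$ is the dimension of $D(d)$.

\emph{Step 1: a universal algebra.} Let $U=\Sph\{y\}$. Consider the canonical cell structure of the augmentation $U\to\Sph$, regarded as a map of $\E_n$-$U$-algebras. The algebra $\Sph\otimes_U\Sph$ is the free $\E_\infty$-algebra on $S^{d+1}$, so its $n$-fold bar construction is the free one on $S^\delta$. By \eqref{indec}, the cells are
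\[
X_j\simeq\Sigma^{-n}D_j(S^\delta).
\]
For $j<p$, this is a sphere of dimension $j\delta-n$. Let $A$ be the algebra obtained by attaching these first $p-1$ cells. Then $A_j=0$ for $0<j<p$, and $A_p\simeq\Sigma^{-1}X_p$. So $A_p$ is $m$-connective, and $\pi_mA_p\cong\Z_{(p)}$. Let $\iota$ be a generator.

\emph{Step 2: the power operation.} For dimension reasons, the composite $D(d)\to U_p\to A_p$ is the projection to the top cell followed by $\lambda\iota$, for some $\lambda\in\Z_{(p)}$. We claim that it is non-zero in mod $p$ homology.

The algebra $A$ has a filtration whose associated graded is the tensor product of $U$ with the free $\E_n$-algebra on $X_1\oplus\cdots\oplus X_{p-1}$. Consider the summand of this free algebra of arity $i\ge1$ and weight $v\le p$. Configurations of $i$ points in $\mathbb R^n$ have homotopy dimension at most $(n-1)(i-1)$. So the tensor product of this summand with $U_{p-v}\simeq S^{(p-v)d}$ has dimension at most
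\[
(p-v)d+v\delta-in+(n-1)(i-1)=m-2k(p-v)-i+2 .
\]
This is at most $m$, because $v=p$ forces $i\ge2$. Hence the cofibre of $U_p\to A_p$ has no homology above degree $m$, and $H_m(U_p;\F_p)\to H_m(A_p;\F_p)$ is injective. As $D(d)\to U_p$ is injective in homology, the claim follows.

\emph{Step 3: Hochschild cohomology.} For a map $\phi\colon A\to A'$ of $\E_n$-$U$-algebras, let $Z(\phi)$ be the spectrum of $\E_n$-$A$-module maps $A\to A'$. There is a cofibre sequence of $\E_n$-$A$-modules
\[
\mathcal U_A\lra A\lra\Sigma^nL_A,
\]
where $\mathcal U_A$ is the free module of rank one and $L_A$ is the cotangent complex over $U$; see \cite[Thm.~2.26]{francis} or \cite[Thm.~7.3.5.1]{ha}. The cells of $A$ filter $L_A$ by the free modules on $X_1,\dots,X_{p-1}$. Therefore $Z(\phi)$ has a decreasing filtration, natural in $A'$, with
\[
\gr^jZ(\phi)\simeq\Sigma^{-j\delta}A',\qquad 0\le j\le p-1 .
\]
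Let $e\colon\Sigma^{-(p-1)\delta}A'\to Z(\phi)$ be the inclusion of the last stage.

The object $Z=Z(\id_A)$ is the centre of $A$. It is an $\E_{2k}$-$U$-algebra with a unital map to $A$ \cite[\S5.3.1]{ha}. It is graded, and the weight one part of $\gr^jZ$ is $\Sigma^{-j\delta}A_{j+1}$. This vanishes for $j<p-1$. Hence
\begin{equation}\label{ext}
y=e(\gamma\iota)\quad\text{in }\pi_dZ
\end{equation}
for some $\gamma\in\Z_{(p)}$. If $p$ divided $\gamma$, then $y$ would vanish in $\F_p\otimes Z$. By Lemma~\ref{even}, the map $D(d)\to\F_p\otimes Z\to\F_p\otimes A$ would be null, contrary to Step~2. So $\gamma$ is a unit.

\emph{Step 4: comparison with $B$.} Map $U$ to $R$ by means of $y$. The $j$-th cell of $A$ is attached along a class of degree $d+(j-1)\delta$, which is $y$ for $j=1$. By \eqref{gaps}, there is a map $\phi\colon A\to B$ of $\E_n$-$U$-algebras.

Now $Z(\phi)$ is a filtered $R$-module with even subquotients, so $e$ is injective on homotopy. Regard $\phi$ as an element of $\pi_0Z(\phi)$. By \eqref{ext} and naturality, $y\cdot\phi=e(\gamma\phi(\iota))$. The class $y'\cdot\phi$ vanishes in $\gr^0Z(\phi)=B$. By \eqref{gaps}, it is therefore of the form $e(c)$. The relation $wy=xy'$ gives
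\[
\gamma\,w\,\phi(\iota)=xc\quad\text{in }B_* .
\]
By Step~2, $P(y)$ is the pullback of $\lambda\phi(\iota)$ from the top cell of $D(d)$. As $\gamma$ is a unit, the proposition follows.
\end{proof}

\section{Sharpness of the bound}\label{examples}

We recall the standard description of $P(y)$ in the even case \cite{bmms,ando}. Let $R$ be an even $p$-local $\E_\infty$-ring with a $p$-typical orientation, and write its $p$-series as $[p](z)=z\,g(z^{p-1})$. The even part of $R^*(B\Sigma_p)$ is $R^*[[t]]/(tg(t))$, where $t$ restricts to $z^{p-1}$ on $BC_p$. For an even $R$-module $B$, the even part of $B^*(Y_k)$ is
\[
B^*[t]/(tg(t),t^{k+1}).
\]
By the Thom isomorphism, $P(y)$ becomes a power series in $t$ with constant term $y^p$, and $P(yy')=P(y)P(y')$. For an $\F_p$-algebra with its standard orientation, $g=0$ and the coefficients of $P(y)$ are unit multiples of Dyer--Lashof operations on $y$.

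From now on, $q$, $r$ and $k$ are as in \eqref{qrk}. Note that $pq<s$, and that $pq+1<s$ if $r\ge2$.

\subsection{A generic example}

To arrange \eqref{gaps}, we need a ring with sparse homotopy groups.

\begin{lem}\label{block}
For every even $d>0$, there is an even $\N$-graded $\E_\infty$-$\F_p$-algebra $R(d)$ with a non-zerodivisor $x$ of degree $d$ and weight one, such that the following hold.
\begin{enumerate}
\item The homotopy in weight $w$ lies in degrees $dw,\dots,dw+2p-2$.
\item For $w<p$, every class of weight $w$ is divisible by $x^w$.
\item The coefficient $a$ of $t$ in $P(x)$ is not divisible by $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\F_p[v^{\pm1}]$ be the strictly commutative algebra with $|v|=2$, and put
\[
T_0=\tau_{\le2p-2}\,\tau_{\ge0}\bigl(\F_p[v^{\pm1}]\otimes\Sigma^\infty_+BU\bigr).
\]
Then $\pi_*T_0=\F_p[v,\xi_1,\xi_2,\dots]/(v^p)$, where $\xi_i=b_iv^{-i}$ for the usual generators $b_i\in H_{2i}(BU)$. By Kochman's formula \cite{koch}, the class $Q^2b_1$ (or $Q^4b_1$ if $p=2$) equals $\pm b_{2p-1}$ modulo decomposables. So the coefficient $\alpha$ of $t$ in $P(\xi_1)$ is not divisible by $\xi_1$.

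Let $T=T_0\otimes_{\F_p}\F_p[u]$, with $u$ a strict polynomial generator of degree $d$ and weight one. Map $U=\F_p\{x\}$ to $T$ by $x\mapsto\xi_1u$. Let $U^{(p)}$ and $T^{(p)}$ be the $\E_\infty$-algebras formed by the parts of weight divisible by $p$, and define
\[
R(d)=U\otimes_{U^{(p)}}T^{(p)} .
\]
All generators of $U_*$ other than $x$ have weight divisible by $p$. Hence $U_*$ is free over $U^{(p)}_*$ on $1,x,\dots,x^{p-1}$. It follows that $R(d)\to T$ identifies $R(d)_*$ with the subring
\[
\bigoplus_{0\le i<p}(\xi_1u)^i\,(\pi_*T_0)[u^p]\subseteq T_* .
\]
All the assertions follow, since $a=\alpha u^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $\ell$ be a large even integer, and put $d_i=\ell^{s+2}+\ell^{i+1}$ for $0\le i\le s$. Define
\[
R=R(d_0)\otimes_{\F_p}\cdots\otimes_{\F_p}R(d_s),\qquad I=(x_0,\dots,x_s).
\]
The $x_i$ form a regular sequence in any order. Suppose that $B$ is an $\E_n$-$R$-algebra realizing $R_*/I^s$; it need not be graded. In view of the values of $n_p(s)$ given after \eqref{qrk}, it suffices to exclude $n=2k$, and to exclude $n=2k-1$ if $r\ge2$.

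Put $y=x_1x_2\cdots x_s$ and $y'=x_0x_2\cdots x_s$, so that $x_0y=x_1y'$. The coefficient $\beta$ of $t^k$ in $P(y)=\prod_{i=1}^s(x_i^p+a_it+\cdots)$ satisfies
\[
\beta\equiv\sum_{\substack{K\subseteq\{1,\dots,s\}\\|K|=k}}\ \prod_{i\in K}a_i\prod_{\substack{1\le i\le s\\ i\notin K}}x_i^p\pmod{I^{pq+1}} .
\]
The products $\prod_{i\in K}a_i$ are non-zero in $R_*/I=\bigotimes_iR(d_i)_*/x_i$, and the terms with $1\in K$ do not involve $x_1$. So in $R_*/x_1$, the elements $\beta$ and $x_0\beta$ have $I$-adic orders exactly $pq$ and $pq+1$. Thus $\beta\ne0$ in $B_*$, and Lemma~\ref{even} excludes $n=2k$. If $r\ge2$, then $x_0\beta\notin x_1B_*$. Proposition~\ref{odd} then excludes $n=2k-1$, once we have checked \eqref{gaps}.

The degrees in \eqref{gaps} are $|x^\mu|+2kj$, where $x^\mu$ is $y^{j+1}$ or $y'y^j$ and $1\le j\le p-2$. Suppose that $R$ has a non-zero class of weight $w\in\N^{s+1}$ in such a degree. By Lemma~\ref{block}(1), the sum $\sum d_i(w_i-\mu_i)$ is bounded independently of $\ell$. As $d_i/\ell^{s+2}$ tends to $1$, only finitely many $w$ can occur as $\ell$ varies. For each $w\ne\mu$, the sum is a non-constant polynomial in $\ell$. So $w=\mu$ if $\ell$ is large enough. All $\mu_i$ are less than $p$, so by Lemma~\ref{block}(2) the class is divisible by $x^\mu\in I^s$. Hence it vanishes in $B_*$.
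\end{proof}

\subsection{The thickenings of Morava $K$-theory}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Here $I=(p,v_1,\dots,v_{h-1})$. We first show that one of $v_1,\dots,v_{h-1}$, which we call $x$, satisfies
\begin{equation}\label{unit}
P(x)=x^p+at,\qquad\text{with $a$ a unit of }R^*[[t]].
\end{equation}
We use the isogeny defined by the power operation \cite{ando}. Restrict to $BC_p$ and work modulo $(I,z^p)$. This ideal contains the transfer ideal $(g(z^{p-1}))$, so $P$ is a ring homomorphism. Applied to the orientation $\zeta\in R^2(\mathbb{CP}^\infty)$, it gives a series $f(\zeta)$ which is a unit multiple of the product of the formal sums of $\zeta$ and $[i](z)$, for $0\le i<p$. In particular, $f(0)=0$ and $f'(0)$ is a unit multiple of $z^{p-1}$. Write $[p](\zeta)=\sum c_i\zeta^i$. By naturality,
\[
f([p](\zeta))=\sum_iP(c_i)f(\zeta)^i .
\]
On the left, the coefficient of $\zeta^{p^h}$ is a unit multiple of $z^{p-1}$, and so is non-zero. On the right, the terms with $i\ge p^h$ do not contribute to this coefficient, as $f'(0)^{p^h}=0$. Since $c_i\in I$ for $i<p^h$, it follows that $P$ does not annihilate $I$. As $P(p)=p=0$, this proves \eqref{unit}.

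Since $h\ge3$, we can choose a second element $w\ne x$ among $v_1,\dots,v_{h-1}$. Put $y=x^kw^q$ and $y'=x^{k-1}w^{q+1}$. Both lie in $I^s$, and $wy=xy'$.

Let $\mathcal O$ be the quotient of $R^*[[t]]$ by $g(t)$ and by all of $v_1,\dots,v_{h-1}$ except $w$. As $g(0)=p$, this is a graded regular local ring with parameters $t$ and $w$. The coefficients of $g$ below $t^{(p^h-1)/(p-1)}$ lie in $I$. By the hypothesis on $k$, the relation $g(t)=0$ therefore makes $p$ a multiple of $w$ in $\mathcal O/t^{k+1}$. So if $B$ realizes $R_*/I^s$, the ring $\mathcal O/(t^{k+1},w^s)$ is a quotient of the even part of $B^*(Y_k)$. In this quotient,
\[
x=0\qquad\text{and}\qquad P(y)=a^kt^kw^{pq}\ne0 .
\]
By Lemma~\ref{even}, $B$ is not an $\E_{2k}$-$R$-algebra.

If $r\ge2$, then also $wP(y)\ne0$ in this quotient. The groups $B_*$ lie in degrees divisible by $2(p-1)$, and $k\equiv r$ modulo $p-1$. So \eqref{gaps} holds if $r$ is prime to $p-1$. By Proposition~\ref{odd}, $B$ is then not an $\E_{2k-1}$-$R$-algebra.
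\end{proof}

\end{document}
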